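\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\divg}{div}

\title{A short proof of $L^1$ well-posedness for quasilinear parabolic SPDE on a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
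We give a short proof of Xie's theorem on generalized kinetic solutions of the Dirichlet problem for $du=\divg(b(u)\nabla u)\,dt+\sigma(u)\,dw$ with data in $L^1$. Existence, uniqueness, the comparison principle and the continuity of trajectories all follow from one estimate, applied to one approximating sequence. No averaging lemma and no change of probability space is used. The proof needs only $0\le b\in C^1(\R)$, so the growth, degeneracy and H\"older conditions of the original theorem can be dropped. We also recover the results on the invariant measure, whose uniqueness extends to multiplicative noise and unbounded diffusion.
\end{abstract}

\section{Introduction}

Let $\OO\subset\R^d$, $d\ge1$, be a bounded smooth domain. This paper concerns the problem
\begin{equation}\label{spde}
\begin{cases}
du=\divg\big(b(u)\nabla u\big)\,dt+\sigma(x,u)\cdot dw,\\
u(0)=u_0\in L^1(\OO),\qquad u|_{\partial\OO}=0,
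\end{cases}
\end{equation}
where $b\ge0$ may vanish, $\sigma$ is Lipschitz continuous and $w$ is a cylindrical Wiener process.

For data that are only integrable, the natural framework is the kinetic one of Chen and Perthame \cite{CP}. Its stochastic version on the torus was developed in \cite{DV,DHV}, and Gess and Hofmanov\'a \cite{GH} extended it to $L^1$ data. Boundary value problems for more integrable solutions are studied in \cite{BM1,Frid}, and $L^1$ data on $\R^d$ in \cite{BM2}. For \eqref{spde}, Xie \cite[Theorem 3.2]{Xie} proved an $L^1$ comparison principle when $b\in C^1$ and $\sqrt b$ is locally H\"older continuous of order greater than $1/2$. The same theorem gives a solution with continuous trajectories in $L^1$ if, in addition, $b$ has polynomial growth and is bounded below by a positive constant or by a suitable power of $|r|$.

The proof in \cite{Xie} starts from a known result for bounded non-degenerate $b$ and passes through three successive approximations. Two of the limits use the Skorokhod and Gy\"ongy--Krylov theorems, and one uses the stochastic averaging lemma of \cite{GH}. The comparison principle needs one-sided representatives of the kinetic function and a partition of unity near $\partial\OO$. Continuity in time is a further argument.

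The closest alternative is the entropy method of Dareiotis, Gerencs\'er and Gess \cite{DGG}, carried over to bounded domains by Dareiotis, Gess and Tsatsoulis \cite{DGT}. It avoids stochastic compactness. However, it doubles the time variable, and the resulting anticipating integrals have to be controlled through the so-called $(\star)$-property. It also assumes $b$ of porous medium type and data in a higher Lebesgue space. For $L^1$ data the solution map is extended by continuity, and the extension is not identified as a solution in general.

The proof given here rests on four observations.
\begin{enumerate}
\item If $b$ is bounded above and below, then \eqref{spde} is a monotone equation in $H^{-1}$ for a suitable equivalent norm, however large the Lipschitz constant of $\sigma$ is. The approximating problems are therefore solved by the classical variational theorem.
\item It is enough to compare two solutions one of which is an approximate solution. Their mollified kinetic functions are real semimartingales, one of them continuous, and the comparison is an application of the product rule.
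\item That computation can be stopped at any stopping time. Hence the approximations are Cauchy in probability in $C([0,T];L^1)$, and their limit is automatically continuous.
\item The equation then forces the kinetic measures to converge in probability as well.
\end{enumerate}
Apart from textbook material, we use only the variational theorem and the It\^o formula stated in Section \ref{sec_noise}. No result of \cite{Xie} or of the kinetic or entropy theory is used.

Several ideas are borrowed. Proving uniqueness by mollifying the kinetic function goes back to Perthame \cite{Per} and to \cite{CP}. The cancellation of the It\^o terms is that of \cite{DV}, and the cut-off at large velocities is that of \cite{GH}. Comparing an arbitrary solution with a better one is the strategy of \cite{FN,BVW,DGG}. Existence is derived from a comparison estimate, through a Cauchy sequence, in \cite{KN,DGG}, and a solution is compared with itself to control its oscillations in \cite{DV,KN}. Superharmonic boundary layers appear in \cite{MPT,Xie}. The resolvent norms of Section \ref{sec_approx} are used in \cite{BRR,RWX} for noise that is Lipschitz in $H^{-1}$, and the way we get the energy estimate from them is found there too. We have not seen them used to absorb a noise that is Lipschitz only in $L^2$. Finally, the use of a weighted $L^1$ norm for ergodicity is due to \cite{DGT}.

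\emph{Organization of the paper:} Section \ref{sec_ass} contains the hypotheses and two elementary lemmas, and Section \ref{sec_main} the notion of solution and the results. The comparison estimate is proved in Section \ref{sec_comp} and the approximations are constructed in Section \ref{sec_approx}. Section \ref{sec_proof} completes the proof of the main theorem. Section \ref{sec_inv} treats the invariant measure.

\section{Assumptions and notations}\label{sec_ass}

Fix $T>0$ and put $Q=(0,T)\times\OO$. We write $\norm{\cdot}_p$ for the norm of $L^p=L^p(\OO)$, and $\av{\cdot,\cdot}$ for the inner product of $L^2$ and for the duality between $H^{-1}$ and $H^1_0$. For $g\in C(\R)$ we set
\[
[g](r)=\int_0^r g(\xi)\,d\xi .
\]
Let $\alpha_1>0$ be the first Dirichlet eigenvalue of $-\Delta$, and let $e_1\in C^\infty(\overline\OO)$ be a corresponding eigenfunction that is positive in $\OO$.

\subsection{About the boundary}

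The boundary enters the comparison estimate only through the following cut-off.

\begin{lem}\label{cutoff}
For every $\lambda>0$ there is $\varphi\in C_c^\infty(\OO)$ with $0\le\varphi\le1$ such that
\[
\int_\OO(1-\varphi)\le\lambda,\qquad \int_\OO(\Delta\varphi)^+|g|\le\lambda\norm{\nabla g}_2\quad\text{for all }g\in H^1_0 .
\]
\end{lem}

\begin{proof}
Let $\vartheta:[0,\infty)\to[0,1]$ be smooth and concave, with $\vartheta(t)=t$ near $0$ and $\vartheta=1$ on $[2,\infty)$. The function $\zeta_r=\vartheta(e_1/r)$ satisfies $\Delta\zeta_r\le0$. For $0<s<r$ put $\varphi=\zeta_r-\frac sr\zeta_s$. This function vanishes near $\partial\OO$ and is nonnegative by concavity. Since $(\Delta\varphi)^+\le-\frac sr\Delta\zeta_s$,
\[
\int_\OO(\Delta\varphi)^+|g|\le\frac sr\int_\OO\nabla\zeta_s\cdot\nabla|g|\le\frac1r\norm{\mathbf 1_{e_1<2s}\nabla e_1}_2\norm{\nabla g}_2 .
\]
Moreover $\int(1-\varphi)\le|\{e_1<2r\}|+\frac sr|\OO|$. Choose first $r$ and then $s$ small.
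\end{proof}

\subsection{About the stochastic term}\label{sec_noise}

Let $w=(\beta_k)_{k\ge1}$ be a sequence of independent Brownian motions on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions. For $g$ with values in $\ell^2$ we write $g\cdot dw=\sum_kg_k\,d\beta_k$, and $|g|$ is the $\ell^2$ norm.

\begin{hyp}\label{H1}
The map $\sigma:\OO\times\R\to\ell^2$ satisfies, for some constant $L$,
\[
|\sigma(x,\xi)|\le L(1+|\xi|),\qquad|\sigma(x,\xi)-\sigma(y,\zeta)|\le L\big(|x-y|+|\xi-\zeta|\big).
\]
\end{hyp}

This follows from \cite[Hypothesis 1]{Xie}. We do not need $\sigma$ to vanish on $\partial\OO$. We abbreviate $\sigma(\cdot,u(\cdot))$ to $\sigma(u)$. Two classical results will be used.

\medskip\noindent
\textbf{The variational theorem} (a special case of \cite[Theorems 4.2.4, 4.2.5 and Section 4.3]{LR}). Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a Gelfand triple of separable Hilbert spaces. Let $\mathcal A:\mathcal V\to\mathcal V^*$ and $\mathcal B:\mathcal V\to L_2(\ell^2,\mathcal H)$ be Lipschitz maps such that
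\begin{equation}\label{mono}
2\,{}_{\mathcal V^*}\av{\mathcal Au-\mathcal Av,u-v}_{\mathcal V}+\norm{\mathcal Bu-\mathcal Bv}_{L_2(\ell^2,\mathcal H)}^2\le C\norm{u-v}_{\mathcal H}^2-\norm{u-v}_{\mathcal V}^2 .
\end{equation}
Then for each $u_0\in\mathcal H$ the equation $du=\mathcal Au\,dt+\mathcal Bu\,dw$ has a unique continuous adapted $\mathcal H$-valued solution in $L^2(\Omega\times(0,T);\mathcal V)$. It is a Markov process, and
\begin{equation}\label{square}
\E\norm{u(t)}_{\mathcal H}^2=\norm{u_0}_{\mathcal H}^2+\E\int_0^t\Big(2\,{}_{\mathcal V^*}\av{\mathcal Au,u}_{\mathcal V}+\norm{\mathcal Bu}^2_{L_2(\ell^2,\mathcal H)}\Big)ds .
\end{equation}

\noindent
\textbf{The It\^o formula} (due to Pardoux; see \cite[Theorem 4.2.5]{LR} and \cite[Theorem 3.1]{Kry}). Let $u\in L^2(\Omega\times(0,T);H^1_0)$ satisfy $du=\divg F\,dt+g\cdot dw$ and $u(0)\in L^2$, where $u,F,g$ are predictable and $|F|,|g|\in L^2(\Omega\times Q)$. Then $u$ has continuous trajectories in $L^2$. Let $S\in C^2(\overline\OO\times\R)$ be such that $S'=\partial_\xi S$ has bounded first derivatives and $S'(\cdot,0)=0$ on $\partial\OO$. Then
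\begin{equation}\label{ito}
d\int_\OO S(x,u)=\int_\OO\Big(-F\cdot\nabla\big(S'(x,u)\big)+\tfrac12S''(x,u)|g|^2\Big)dt+\Big(\int_\OO S'(x,u)g\Big)\cdot dw .
\end{equation}

\subsection{About the diffusion term}

\begin{hyp}\label{H2}
The function $b$ is nonnegative and belongs to $C^1(\R)$.
\end{hyp}

This is weaker than \cite[Hypothesis 2]{Xie}, and we make no use of \cite[Hypothesis 3]{Xie}. Throughout, $a=\sqrt b$, and likewise $a_n=\sqrt{b_n}$. The next lemma replaces the H\"older condition.

\begin{lem}\label{modulus}
For every $R>0$,
\[
\lim_{\delta\to0}\ \delta^{-1/2}\sup\big\{|a(\xi)-a(\eta)|:\ |\xi|,|\eta|\le R,\ |\xi-\eta|\le\delta\big\}=0 .
\]
\end{lem}

\begin{proof}
By compactness it suffices to show that, as $\xi,\eta\to r$ with $a(\xi)\ne a(\eta)$,
\[
\frac{|a(\xi)-a(\eta)|^2}{|\xi-\eta|}=\frac{|b(\xi)-b(\eta)|}{|\xi-\eta|}\cdot\frac{|a(\xi)-a(\eta)|}{a(\xi)+a(\eta)}\to0 .
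\]
Both factors are bounded. If $b(r)>0$, the second tends to $0$. If $b(r)=0$, then $b'(r)=0$ and the first tends to $0$.
\end{proof}

\section{The main result}\label{sec_main}

\subsection{Generalized kinetic solutions}

For a measure $m$ on $[0,T]\times\OO\times\R$, let $m(t,\psi)$ be the integral of $\psi$ over $[0,t]\times\OO\times\R$, and let $m(\psi)=m(T,\psi)$. We put
\[
A_R=[0,T]\times\OO\times\{R\le|\xi|\le2R\},\qquad B_R=[0,T]\times\OO\times(-R,R).
\]

\begin{defn}\label{def}
Let $u_0\in L^1$. A predictable $L^1$-valued process $u$, with $\E\esssup_t\norm{u(t)}_1^p<\infty$ for all $p\ge1$, is a \emph{generalized kinetic solution} of \eqref{spde}, or simply a \emph{solution}, if there is a random nonnegative Radon measure $m$ on $[0,T]\times\OO\times\R$ with the following properties.
\begin{enumerate}[(i)]
\item For $\phi,\phi_1,\phi_2\in C_c(\R)$ we have $\nabla[a\phi](u)\in L^2(\Omega\times Q)$ and $\nabla[a\phi_1\phi_2](u)=\phi_1(u)\nabla[a\phi_2](u)$.
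\item For $\phi\in C_c(\R)$ we have $[b\phi](u)\in H^1_0$ for a.e.\ $(\omega,t)$.
\item For $\psi\in C_c([0,T]\times\OO\times\R)$ the process $m(\cdot,\psi)$ is predictable and belongs to $L^2(\Omega\times[0,T])$. Moreover $2^{-l}\,\E\,m(A_{2^l})\to0$ as $l\to\infty$.
\item For nonnegative $\varphi\in C^\infty_c([0,T]\times\OO)$ and $\phi\in C_c^\infty(\R)$, a.s.\ $m(\varphi\phi)\ge\int_Q\varphi\,|\nabla[a\sqrt\phi](u)|^2$.
\item Let $h=\mathbf 1_{u>\xi}$ and $h_0=\mathbf 1_{u_0>\xi}$. For $\psi\in C_c^\infty(\OO\times\R)$ and a.e.\ $(\omega,t)$,
\begin{equation}\label{kin}
\begin{split}
\int_{\OO\times\R}h(t)\psi={}&\int_{\OO\times\R}h_0\psi+\int_0^t\!\!\int_{\OO\times\R}h\,b(\xi)\Delta_x\psi\,ds-m(t,\partial_\xi\psi)\\
&+\frac12\int_0^t\!\!\int_\OO\partial_\xi\psi(x,u)|\sigma(u)|^2\,ds+\int_0^t\Big(\int_\OO\psi(x,u)\sigma(u)\Big)\cdot dw .
\end{split}
\end{equation}
\end{enumerate}
\end{defn}

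\begin{rem}
This is the notion of \cite[Definitions 3.8 and 3.9]{Xie}. There (v) is written with time-dependent test functions. The two forms are equivalent, by integration by parts in $t$ and the density of finite sums of products $\theta(t)\psi(x,\xi)$.

Condition (ii) is the meaning of $u|_{\partial\OO}=0$. It is not listed in the definition in \cite{Xie}, but it is used in the proof of \cite[Proposition 4.4]{Xie}, and it cannot be omitted. Indeed, for $b=1$, $\sigma=0$ and $u_0=1$, both the constant $1$ and the Dirichlet heat flow satisfy all the other conditions.
\end{rem}

Choose $\phi_k\in C_c(\R)$ equal to $1$ on $[-k,k]$. By (i), the formula $G=\nabla[a\phi_k](u)$ on $\{|u|\le k\}$ consistently defines a vector field $G$, which plays the role of $a(u)\nabla u$. In terms of $G$, conditions (i) and (iv) give
\begin{equation}\label{G}
\nabla[a\phi](u)=\phi(u)G\quad\text{for }\phi\in C_c(\R),\qquad m\ge|G|^2\,\delta_u(d\xi)\,dx\,dt .
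\end{equation}

We call a stopping time $\tau\le T$ \emph{good} for $u$ if, for every $\psi\in C_c^\infty(\OO\times\R)$, the variable $m(\tau,\psi)$ is integrable and \eqref{kin} holds a.s.\ at $t=\tau$. Almost every deterministic time is good, as one sees by using a countable dense set of test functions. We call $u$ \emph{regular} if it has continuous trajectories in $L^1$, its measure is $m=|G|^2\delta_u(d\xi)\,dx\,dt$, and every stopping time $\tau\le T$ is good.

\subsection{Statement of the main result}

The following theorem contains \cite[Theorem 3.2]{Xie}.

\begin{thm}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}. For every $u_0\in L^1$ and $T>0$, problem \eqref{spde} has a generalized kinetic solution $u$, unique up to null sets of $\Omega\times Q$. It has a representative with trajectories in $C([0,T];L^1)$, and for every $p\ge1$
\begin{equation}\label{moment}
\E\sup_{t\le T}\norm{u(t)}_1^p\le C_{T,p}\big(1+\norm{u_0}_1^p\big).
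\end{equation}
Any two generalized kinetic solutions $u_1,u_2$, with data $u_{1,0},u_{2,0}\in L^1$, satisfy
\begin{equation}\label{contr}
\esssup_{t\in[0,T]}\E\norm{(u_1(t)-u_2(t))^+}_1\le\norm{(u_{1,0}-u_{2,0})^+}_1 .
\end{equation}
\end{thm}

Let $u^z$ be the continuous solution with datum $z\in L^1$, and put $P_t\Phi(z)=\E\,\Phi(u^z(t))$.

\begin{thm}\label{ergodic}
Assume Hypotheses \ref{H1} and \ref{H2}, and $b\ge b_0>0$. Then $P_t$ is a Feller semigroup on $L^1$ with at most one invariant probability measure. If moreover
\begin{equation}\label{sublinear}
\norm{\sigma(z)}_2^2\le\Lambda\norm z_2^2+C,\qquad z\in L^2,
\end{equation}
for some $\Lambda<2\alpha_1b_0$, then an invariant probability measure $\nu$ exists, and $\nu(H^1_0)=1$.
\end{thm}

The growth condition of \cite[Theorem 3.3]{Xie} implies \eqref{sublinear} by Young's inequality. Uniqueness is obtained there for additive noise and bounded $b$.

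\section{The comparison estimate}\label{sec_comp}

For each $n$, let $u^n$ be a solution with diffusion $b_n$ and datum $u^n_0$. Let $m^n$ and $G^n$ be its measure and vector field, and let $\tau_n$ be a good time for it. We say that $(u^n,\tau_n)$ is \emph{admissible for $u_0$} if $b_n\to b$ locally uniformly, $u_0^n\to u_0$ in $L^1$, and
\begin{gather}
\sup_n\E\int_Q|G^n|^2\mathbf 1_{|u^n|\le R}<\infty\quad\text{for every }R,\label{A1}\\
\lim_{R=2^l\to\infty}\ \sup_n\E\Big(\frac{m^n(A_R)}R+\int_Q|u^n|\mathbf 1_{|u^n|\ge R}+\int_\OO\big(|u^n(\tau_n)|-R\big)^+\Big)=0 .\label{A2}
\end{gather}
If $u$ is any solution of \eqref{spde}, the constant sequence $(u,t)$ is admissible for $u_0$ for a.e.\ $t$.

\begin{prop}\label{comparison}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $(u_1^n,\tau_n)$ and $(u_2^n,\tau_n)$ be admissible for $u_{1,0}$ and $u_{2,0}$. Suppose that for some $j\in\{1,2\}$ all the $u_j^n$ are regular. Then
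\[
\limsup_{n\to\infty}\E\norm{(u_1^n(\tau_n)-u_2^n(\tau_n))^+}_1\le\norm{(u_{1,0}-u_{2,0})^+}_1 .
\]
\end{prop}

\begin{proof}
We drop the index $n$ and write $u_i,b_i,a_i,h_i,m_i,G_i,\tau$. We put $\bar f=1-f$ for any $f$. Let $\Gamma(R)$ be the sum, over the two sequences, of the suprema in \eqref{A2}.

Fix a large $R=2^l$ and $\lambda\in(0,1)$, and take $\varphi$ from Lemma \ref{cutoff}. Let $K:\R\to[0,1]$ be smooth, with $K=1$ on $[-R-1,R+1]$, $K=0$ outside $[-2R+1,2R-1]$ and $|K'|\le C/R$. Put $\Theta(z,\eta)=\varphi(z)K(\eta)$. For $\delta\in(0,1)$ set
\[
\eps=\lambda\sqrt\delta,\qquad\kappa(x,\xi)=\rho_\eps(x)\chi_\delta(\xi),
\]
where $\rho_\eps$ and $\chi_\delta$ are standard even mollifiers on $\R^d$ and $\R$, of radii $\eps$ and $\delta$. We take $\delta$ so small that $\eps<\operatorname{dist}(\operatorname{supp}\varphi,\partial\OO)$.

Constants do not depend on $n,\delta,\lambda$, and they depend on $R$ only when written $C_R$. We write $o(1)$ for a term bounded by a deterministic constant that vanishes under $\lim_{\delta\to0}\limsup_{n\to\infty}$, with $R$ and $\lambda$ fixed. By Lemma \ref{modulus},
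\begin{equation}\label{varpi}
\frac\varpi\eps=o(1),\qquad\text{where }\varpi=\max_{i=1,2}\sup\big\{|a_i(\xi)-a(\eta)|:\ |\xi|,|\eta|\le2R,\ |\xi-\eta|\le\delta\big\}.
\end{equation}

\emph{Step 1: The product rule.} For $(z,\eta)$ near the support of $\Theta$, define
\[
f_i=\kappa*h_i,\qquad F_i=\kappa*(b_ih_i),\qquad\av g_i=\int_\OO\kappa\big(z-x,\eta-u_i(x)\big)g(x)\,dx,\qquad\pi_i=\av1_i .
\]
Then $0\le f_i\le1$ and, using \eqref{G} for the last identity,
\begin{equation}\label{basic}
\partial_\eta f_i=-\pi_i,\qquad0\le\pi_i\le\frac C\delta,\qquad\int_\R\pi_i\,d\eta=1,\qquad\av{G_i}_i=(\nabla\kappa)*(a_ih_i).
\end{equation}
Here and below $\nabla$ and $\Delta$ act on the space variable. Put $s_i=\sigma(u_i)$. With the test function $\kappa(z-\cdot,\eta-\cdot)$, equation \eqref{kin} reads
\[
df_i=\Delta F_i\,dt+\partial_\eta q_i(dt)+\av{s_i}_i\cdot dw,\qquad q_i(dt)=\kappa*m_i(dt)-\tfrac12\av{|s_i|^2}_i\,dt,
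\]
where $f_i(0)$ is computed from the datum of $u_i$. More precisely, for fixed $(z,\eta)$ the right-hand side defines a real semimartingale, which agrees with $f_i$ at a.e.\ time and at time $\tau$.

For the regular solution this semimartingale is continuous, agrees with $f_j$ at all times, and has an absolutely continuous drift. So the product rule has no jump covariation, and the other factor appears as an integrand only against $dt$ and $dw$. Therefore, after integration over $[0,\tau]$,
\[
d(f_1\bar f_2)=\bar f_2\,df_1-f_1\,df_2-\av{s_1}_1\cdot\av{s_2}_2\,dt .
\]
The stochastic integrals have bounded integrands and hence mean zero. Take expectations, integrate against $\Theta$, integrate by parts in $z$ and $\eta$, and use $\kappa*m_i(dt)\ge\av{|G_i|^2}_i\,dt$. With $D_{ik}=\int\Theta f_i\bar f_k\,dz\,d\eta$, this gives
\begin{equation}\label{master}
\begin{split}
\E D_{12}(\tau)-D_{12}(0)\le{}&\E\int_0^\tau\!\!\int\Big(\Theta\,(I_1+I_2)-K\nabla\varphi\cdot V\Big)dz\,d\eta\,dt\\
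&+\E\int\varphi K'\int_{[0,\tau]}\big(f_1\,q_2(dt)-\bar f_2\,q_1(dt)\big)\,dz\,d\eta,
\end{split}
\end{equation}
where
\begin{align*}
I_1&=\nabla f_2\cdot\nabla F_1+\nabla f_1\cdot\nabla F_2-\pi_2\av{|G_1|^2}_1-\pi_1\av{|G_2|^2}_2,\\
I_2&=\tfrac12\pi_2\av{|s_1|^2}_1+\tfrac12\pi_1\av{|s_2|^2}_2-\av{s_1}_1\cdot\av{s_2}_2,\\
V&=\bar f_2\nabla F_1-f_1\nabla F_2 .
\end{align*}

\emph{Step 2: The four terms.} For vector-valued $g_1,g_2$ we have the identity
\begin{equation}\label{sq}
\begin{split}
&\pi_2\av{|g_1|^2}_1+\pi_1\av{|g_2|^2}_2-2\av{g_1}_1\cdot\av{g_2}_2\\
&\qquad=\iint\kappa\big(z-x,\eta-u_1(x)\big)\,\kappa\big(z-y,\eta-u_2(y)\big)\,|g_1(x)-g_2(y)|^2\,dx\,dy .
\end{split}
\end{equation}

\emph{Diffusion.} Take $g_i=G_i$ in \eqref{sq}. The right-hand side is nonnegative, so by \eqref{basic}
\begin{align*}
I_1&\le\nabla f_2\cdot\nabla F_1+\nabla f_1\cdot\nabla F_2-2\av{G_1}_1\cdot\av{G_2}_2\\
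&=\int\big(a_1(\xi)-a_2(\zeta)\big)^2h_1(x,\xi)h_2(y,\zeta)\,\nabla\kappa(z-x,\eta-\xi)\cdot\nabla\kappa(z-y,\eta-\zeta)\,dx\,d\xi\,dy\,d\zeta .
\end{align*}
Since $\int|\nabla\kappa|\le C/\eps$, we get $I_1\le C\varpi^2/\eps^2=o(1)$ on the support of $\Theta$.

\emph{Noise.} Take $g_i=s_i$ in \eqref{sq}. The integrand vanishes unless $|x-y|\le2\eps$ and $|u_1(x)-u_2(y)|\le2\delta$. Hence $I_2\le2L^2(\eps+\delta)^2\pi_1\pi_2$, and by \eqref{basic}
\[
\int\Theta I_2\,dz\,d\eta\le C\,\frac{(\eps+\delta)^2}\delta=C\lambda^2+o(1).
\]

\emph{Boundary.} On the support of $\Theta$ we have $|\nabla F_i-b(\eta)\nabla f_i|\le C_R\varpi/\eps$. Thus $V=b(\eta)\nabla(f_1\bar f_2)+o(1)$, and
\[
-\int K\nabla\varphi\cdot V\,dz\,d\eta=\int W\Delta\varphi\,dz+o(1),\qquad W=\int_\R Kb\,f_1\bar f_2\,d\eta\ge0 .
\]
For $\eta>0$ use $f_1\bar f_2\le f_1\le\rho_\eps*\mathbf 1_{u_1>\eta-\delta}$, and for $\eta<0$ use $f_1\bar f_2\le\bar f_2\le\rho_\eps*\mathbf 1_{u_2<\eta+\delta}$. With $U_i=[Kb_i](u_i)$, this gives
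\[
W\le\rho_\eps*\big(|[Kb](u_1)|+|[Kb](u_2)|\big)+C_R\delta=\rho_\eps*\big(|U_1|+|U_2|\big)+o(1).
\]
The functions $U_i$ are bounded by $C_R$ and belong to $H^1_0$ by (ii). Also $\rho_\eps*(\Delta\varphi)^+\to(\Delta\varphi)^+$ uniformly. So Lemma \ref{cutoff} yields
\[
\int W\Delta\varphi\,dz\le\int(\Delta\varphi)^+\big(|U_1|+|U_2|\big)\,dz+o(1)\le\lambda\big(\norm{\nabla U_1}_2+\norm{\nabla U_2}_2\big)+o(1).
\]
Since $\nabla U_i=(Ka_i)(u_i)G_i$, \eqref{A1} shows that this term contributes at most $C_R\lambda+o(1)$ to \eqref{master}.

\emph{Large velocities.} We have $\kappa*|\varphi K'|\le CR^{-1}\mathbf 1_{R\le|\xi|\le2R}$, and $|\sigma(x,\xi)|^2\le CR|\xi|$ for $R\le|\xi|\le2R$. So the last term of \eqref{master} is at most $C\Gamma(R)$.

\smallskip
Finally, $\int_\R\mathbf 1_{r>\xi}\mathbf 1_{r'\le\xi}\,d\xi=(r-r')^+$, and the data converge in $L^1$. Hence $D_{12}(0)\le\norm{(u_{1,0}-u_{2,0})^+}_1+o(1)$. The same argument applies to the pair $(u_j,u_j)$. Thus, for $(i,k)=(1,2)$ and for $(i,k)=(j,j)$,
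\begin{equation}\label{D}
\E D_{ik}(\tau)\le\norm{(u_{i,0}-u_{k,0})^+}_1+C\Gamma(R)+C_R\lambda+o(1).
\end{equation}

\emph{Step 3: Removing the mollification.} A minimum is at most a convex combination, so
\[
\kappa*(h_1\bar h_2)\le\min(f_1,\bar f_2)\le f_1\bar f_j+f_j\bar f_2 .
\]
Therefore $\int(\kappa*\Theta)h_1\bar h_2\le D_{1j}+D_{j2}=D_{12}+D_{jj}$. For $|\xi|\le R$ we have $\kappa*\Theta=\rho_\eps*\varphi$, and $\int_\OO(1-\rho_\eps*\varphi)\le\lambda$. It follows that
\[
\norm{(u_1-u_2)^+}_1=\int_{\OO\times\R}h_1\bar h_2\le D_{12}+D_{jj}+2R\lambda+\sum_{i=1,2}\int_\OO(|u_i|-R)^+ .
\]
Evaluate this at $\tau$, take expectations and use \eqref{D}. Letting $n\to\infty$ and then $\delta\to0$, we obtain
\[
\limsup_{n\to\infty}\E\norm{(u_1^n(\tau_n)-u_2^n(\tau_n))^+}_1\le\norm{(u_{1,0}-u_{2,0})^+}_1+C\Gamma(R)+C_R\lambda .
\]
Now let $\lambda\to0$ and then $R\to\infty$.
\end{proof}

\section{The approximation problem}\label{sec_approx}

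\begin{lem}\label{nondeg}
Assume Hypotheses \ref{H1} and \ref{H2}, $0<c_0\le b\le c_1$ and $u_0\in L^2$. Then \eqref{spde}, read as an equation in $H^{-1}$, has a unique adapted solution $u\in L^2(\Omega\times(0,T);H^1_0)$ with continuous trajectories in $L^2$. It is a Markov process, and
\begin{equation}\label{energy}
2c_0\,\E\int_0^t\norm{\nabla u}_2^2\,ds\le\norm{u_0}_2^2+\E\int_0^t\norm{\sigma(u)}_2^2\,ds .
\end{equation}
Moreover, \eqref{kin} holds a.s.\ for all $t$, with $m=b(u)|\nabla u|^2\delta_u(d\xi)\,dx\,dt$.
\end{lem}

\begin{proof}
For $\mu>0$ let $J=\mu(\mu-\Delta)^{-1}$, with Dirichlet conditions. Take $\mathcal V=L^2$ and $\mathcal H=H^{-1}$, the latter with the equivalent inner product $\av{f,Jg}$. Expanding in eigenfunctions, we see that
\[
\Delta J=\mu(J-I),\qquad\norm{Jf}_2\le\norm f_{\mathcal H}\le\norm f_2 .
\]
Define Lipschitz maps by ${}_{\mathcal V^*}\av{\mathcal Au,v}_{\mathcal V}=\av{[b](u),\Delta Jv}$ and $\mathcal Bu=\sigma(u)$. With $y=u-v$, the left-hand side of \eqref{mono} is at most
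\begin{align*}
2\mu\av{[b](u)-[b](v),Jy-y}+L^2\norm y_2^2&\le2\mu c_1\norm y_2\norm y_{\mathcal H}-(2\mu c_0-L^2)\norm y_2^2\\
&\le\frac{\mu c_1^2}{c_0}\norm y_{\mathcal H}^2-(\mu c_0-L^2)\norm y_2^2 .
\end{align*}
So the variational theorem applies whenever $\mu c_0\ge L^2+1$. The equation it solves is
\[
d\av{u,\phi}=\av{[b](u),\Delta\phi}\,dt+\av{\sigma(u),\phi}\cdot dw,\qquad\phi\in J(L^2)=H^2\cap H^1_0 .
\]
This does not involve $\mu$, so the solution $u$ is the same for all large $\mu$.

With $v=Ju$ we have $\Delta v=-\mu(u-v)$, and hence
\[
{}_{\mathcal V^*}\av{\mathcal Au,u}_{\mathcal V}=\av{[b](v),\Delta v}-\mu\av{[b](u)-[b](v),u-v}\le-c_0\norm{\nabla Ju}_2^2 .
\]
Insert this in \eqref{square} and let $\mu\to\infty$. Monotone convergence in the eigenfunction expansion gives $u\in L^2(\Omega\times(0,T);H^1_0)$ and \eqref{energy}. The It\^o formula now applies with $F=b(u)\nabla u$ and gives the continuity in $L^2$. For $S(x,r)=\int_0^r\psi(x,\xi)\,d\xi$, formula \eqref{ito} becomes \eqref{kin} after an integration by parts in $x$.
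\end{proof}

Now let $b$ satisfy Hypothesis \ref{H2} only, and let $u_0\in L^1$. Take $u_0^n\in L^2$ converging to $u_0$ in $L^1$. Take $b_n\in C^1(\R)$, each bounded above and below by positive constants, converging to $b$ locally uniformly. One choice is
\begin{equation}\label{bn}
b_n(r)=b\big(n\tanh(r/n)\big)+1/n .
\end{equation}
We call the solutions $u^n$ given by Lemma \ref{nondeg} an \emph{approximating sequence for $u_0$}. Every subsequence is again an approximating sequence.

\begin{lem}\label{apriori}
Let $(u^n)$ be an approximating sequence for $u_0$. Each $u^n$ is a regular solution and satisfies \eqref{moment}, with $u_0^n$ in place of $u_0$ and a constant that depends only on $T,p,L,|\OO|$. Moreover,
\begin{equation}\label{mbound}
\sup_n\E\big(m^n(B_R)\big)^2<\infty\quad\text{for every }R,\qquad\lim_{R\to\infty}\sup_n\frac1R\,\E\,m^n(B_R)=0,
\end{equation}
and $(u^n,\tau_n)$ is admissible for $u_0$ for any stopping times $\tau_n\le T$.
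\end{lem}

\begin{proof}
For $R\ge1$ put $S_R(r)=\sqrt{R^2+r^2}-R$. Then $|r|-R\le S_R\le|r|$, $|S_R'|\le1$, $0\le S_R''\le1/R$ and $r^2S_R''\le2S_R$. Also, for an absolute constant $c>0$,
\begin{equation}\label{lower}
S_R(r)\ge c\,|r|\,\mathbf 1_{|r|\ge R},\qquad S_R''(r)\ge\frac cR\,\mathbf 1_{|r|\le2R}.
\end{equation}
Let $Y(t)=\int_\OO S_R(u^n(t))+m^n(t,S_R'')$. By \eqref{ito} and Hypothesis \ref{H1},
\begin{equation}\label{Y}
Y(t)\le Y(0)+\frac CR+C\int_0^tY\,ds+M(t),
\end{equation}
where $M$ is a square integrable martingale with $d\av M\le C(R+Y)^2dt$.

After localization, the Burkholder--Davis--Gundy and Gronwall inequalities give $\E\sup_tY^p\le C_{T,p}(R+\norm{u_0^n}_1)^p$ for $p\ge2$, and hence for $p\ge1$. With $R=1$ this yields \eqref{moment}. With $p=2$ it yields the first part of \eqref{mbound}.

Next take expectations in \eqref{Y}, first at deterministic times to apply Gronwall's lemma, and then at a stopping time $\tau\le T$. We get
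\[
\E Y(\tau)\le C\Big(\frac1R+\sup_n\int_\OO S_R(u_0^n)\Big).
\]
The right-hand side tends to $0$ as $R\to\infty$, because $(u_0^n)$ is uniformly integrable and $S_R(r)\le\min(|r|,r^2/R)$. By \eqref{lower}, this gives \eqref{A2} and the second part of \eqref{mbound}. Condition \eqref{A1} follows from \eqref{mbound}, since $G^n=a_n(u^n)\nabla u^n$. The remaining properties of a regular solution are immediate from Lemma \ref{nondeg}.
\end{proof}

\section{Well-posedness in $L^1(\OO)$: proof of Theorem \ref{main}}\label{sec_proof}

Let $(u^n)$ be an approximating sequence for $u_0$.

\medskip
\emph{Step 1: Convergence of $u^n$.} We claim that $(u^n)$ is Cauchy in probability in $C([0,T];L^1)$. If not, there are $\gamma>0$ and two subsequences, which we relabel $(u_1^n)$ and $(u_2^n)$, such that $\PP(\sup_t\norm{u_1^n-u_2^n}_1>\gamma)\ge\gamma$ for all $n$. Let
\[
\tau_n=T\wedge\inf\{t:\norm{u_1^n(t)-u_2^n(t)}_1\ge\gamma\}.
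\]
Then $\E\norm{u_1^n(\tau_n)-u_2^n(\tau_n)}_1\ge\gamma^2$. But this expectation tends to $0$, by Lemma \ref{apriori} and Proposition \ref{comparison} applied in both orders. This proves the claim.

The limit $u$ is adapted and has continuous trajectories in $L^1$. It satisfies \eqref{moment} by Fatou's lemma.

\medskip
\emph{Step 2: Conditions (i) and (ii).} Let $\phi\in C_c(\R)$. The functions $[a_n\phi](u^n)$ are uniformly bounded and converge to $[a\phi](u)$ in $L^2(\Omega\times Q)$. By \eqref{A1} they are bounded in $L^2(\Omega\times(0,T);H^1_0)$, so they converge weakly in that space. This gives the first part of (i). It also gives (ii), on replacing $\phi$ by $a\phi$. The chain rule passes to the limit because $\phi_1(u^n)\to\phi_1(u)$ boundedly and in measure.

\medskip
\emph{Step 3: The kinetic measure.} Let $\psi\in C_c^\infty(\OO\times\R)$. In \eqref{kin} for $u^n$, every term other than $m^n(t,\partial_\xi\psi)$ converges to the corresponding term for $u$, uniformly in $t$ in probability. Indeed, $\int_{\OO\times\R}|h^n-h|=\norm{u^n-u}_1$, and the functions $\psi\sigma$ and $\partial_\xi\psi\,|\sigma|^2$ are bounded and Lipschitz in $\xi$. Hence $m^n(\cdot,\partial_\xi\psi)$ converges in probability in $C[0,T]$.

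The same is true of $m^n(\cdot,\psi)$. To see this, put $\psi_k(x,\xi)=k^{-1}\psi(x,\xi/k)$. Then $\psi-\psi_k$ has zero integral in $\xi$, so it is the $\xi$-derivative of a test function, and $m^n(\cdot,\psi-\psi_k)$ converges. On the other hand, $\sup_n\E\,m^n(|\psi_k|)\to0$ as $k\to\infty$, by \eqref{mbound}.

Pass to a subsequence along which, almost surely, $u^n\to u$ in $C([0,T];L^1)$ and $m^n(\cdot,\psi)$ converges uniformly for every $\psi$ in a countable set of test functions. Choose this set dense in $C_c(\OO\times\R)$ and containing nonnegative cut-offs that exhaust $\OO\times\R$. Then, almost surely, the measures $m^n$ are locally bounded and $m^n(\cdot,\psi)$ converges uniformly for all $\psi\in C_c(\OO\times\R)$. So $m^n$ converges vaguely to a Radon measure $m$.

The limits of $m^n(\cdot,\psi)$ are continuous and vanish at $t=0$, so $m$ charges no slice $\{t\}\times\OO\times\R$. Therefore $m^n(t,\psi)\to m(t,\psi)$ for all $t$ and all $\psi\in C_c([0,T]\times\OO\times\R)$. This proves (v). It also shows that $m(\cdot,\psi)$ is continuous and adapted, hence predictable. Since $B_R$ is relatively open, $m(B_R)\le\liminf_nm^n(B_R)$. By Fatou's lemma $m$ inherits the bounds \eqref{mbound}, and (iii) follows.

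Finally, let $\varphi,\phi$ be as in (iv). The functional $g\mapsto\int_Q\varphi|\nabla g|^2$ is lower semicontinuous under convergence in $L^2(Q)$. So almost surely
\[
\int_Q\varphi\,\big|\nabla[a\sqrt\phi](u)\big|^2\le\liminf_n\int_Q\varphi\,\big|\nabla[a_n\sqrt\phi](u^n)\big|^2=\lim_nm^n(\varphi\phi)=m(\varphi\phi).
\]
Thus $u$ is a generalized kinetic solution.

\medskip
\emph{Step 4: Uniqueness and comparison.} Let $u_1$ be any solution, with datum $u_{1,0}$. Let $u_2$ be the limit of an approximating sequence $(u_2^n)$ for $u_{2,0}$. For a.e.\ $t$, apply Proposition \ref{comparison} in both orders to the constant sequence $(u_1,t)$ and to $(u_2^n,t)$. With Fatou's lemma this gives
\[
\E\norm{(u_1(t)-u_2(t))^\pm}_1\le\norm{(u_{1,0}-u_{2,0})^\pm}_1\qquad\text{for a.e. }t .
\]
Taking $u_{2,0}=u_{1,0}$ shows that every solution coincides almost everywhere with the one constructed above. So the solution is unique and has a continuous representative. The last display therefore holds for any two solutions, which is \eqref{contr}. \qed

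\section{Invariant measure}\label{sec_inv}

We prove Theorem \ref{ergodic}, using the coefficients \eqref{bn}. They are globally Lipschitz and satisfy $b_n\ge b_0$.

For continuous representatives the bound in \eqref{contr} holds at every $t$, so $P_t$ is Feller. Let $P^n_t$ be the transition semigroup for $b_n$, and let $\Phi\in C_b(L^1)$. By Section \ref{sec_proof}, $P_t^n\Phi(z_n)\to P_t\Phi(z)$ whenever $z_n\in L^2$ and $z_n\to z$ in $L^1$. We can thus pass to the limit in $\E[\Phi(u^n(s+t))\,|\,\mathcal F_s]=P^n_t\Phi(u^n(s))$. Hence $u$ is a Markov process and $P_t$ is a semigroup.

\subsection{Existence}

Take $u_0^n=u_0=0$. By \eqref{energy}, \eqref{sublinear} and Poincar\'e's inequality,
\[
\Big(2b_0-\frac\Lambda{\alpha_1}\Big)\,\frac1t\int_0^t\E\norm{\nabla u^n(s)}_2^2\,ds\le C,\qquad t>0 .
\]
The functional $z\mapsto\norm{\nabla z}_2^2$, set equal to $+\infty$ outside $H^1_0$, has compact sublevel sets in $L^1$. So the same bound holds for $u$, and the time averages of the laws of $u(s)$ are tight. The Krylov--Bogoliubov theorem gives an invariant measure $\nu$, and $\int\norm{\nabla z}_2^2\,\nu(dz)<\infty$ by lower semicontinuity.

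\subsection{Uniqueness}

Let $(u^n)$ and $(v^n)$ be approximating sequences for $z$ and $z'$. Fix $n$, and put $y=u^n-v^n$ and $Z=[b_n](u^n)-[b_n](v^n)$. Then $Z$ has the sign of $y$, and $|Z|\ge b_0|y|$. Since $\nabla Z=b_n(u^n)\nabla y+(b_n(u^n)-b_n(v^n))\nabla v^n$, Young's inequality gives $-\nabla y\cdot\nabla Z\le C_ny^2|\nabla v^n|^2$.

Apply \eqref{ito} to $y$ with $S(x,r)=e_1(x)S_R(r)$, take expectations, and this time let $R\to0$. Because $r^2S_R''(r)\le R$, the two terms containing $S_R''$ are bounded above by $C_nR$. The remaining drift term satisfies
\[
-\int_\OO S_R'(y)\nabla e_1\cdot\nabla Z\ \longrightarrow\ -\int_\OO\nabla e_1\cdot\nabla|Z|=-\alpha_1\int_\OO e_1|Z|\le-\alpha_1b_0\int_\OO e_1|y| .
\]
So $N(t)=\E\int_\OO e_1|y(t)|$ satisfies $N(t)\le N(s)-\alpha_1b_0\int_s^tN$ for all $s\le t$, and hence $N(t)\le e^{-\alpha_1b_0t}N(0)$. Letting $n\to\infty$, we obtain
\[
\E\int_\OO e_1\,|u^z(t)-u^{z'}(t)|\le e^{-\alpha_1b_0t}\int_\OO e_1\,|z-z'| .
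\]
Consequently $P_t\Phi(z)-P_t\Phi(z')\to0$ as $t\to\infty$ for $\Phi(z)=\exp(i\int_\OO z\phi)$, $\phi\in C_c(\OO)$. By dominated convergence, two invariant probability measures have the same characteristic functional, so they coincide. \qed

\begin{thebibliography}{99}

\bibitem{BRR} V. Barbu, M. R\"ockner, F. Russo, \emph{Stochastic porous media equations in $\R^d$}, J. Math. Pures Appl. 103 (2015).

\bibitem{BVW} C. Bauzet, G. Vallet, P. Wittbold, \emph{A degenerate parabolic-hyperbolic Cauchy problem with a stochastic force}, J. Hyperbolic Differ. Equ. 12 (2015).

\bibitem{BM1} S. R. Behera, A. K. Majee, \emph{Homogeneous Dirichlet problem for degenerate parabolic-hyperbolic PDE driven by L\'evy noise}, arXiv:2408.13530.

\bibitem{BM2} S. R. Behera, A. K. Majee, \emph{Renormalized stochastic entropy solution for degenerate parabolic-hyperbolic equations with L\'evy noise}, arXiv:2408.13528.

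\bibitem{CP} G.-Q. Chen, B. Perthame, \emph{Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).

\bibitem{DGG} K. Dareiotis, M. Gerencs\'er, B. Gess, \emph{Entropy solutions for stochastic porous media equations}, J. Differential Equations 266 (2019); arXiv:1803.06953.

\bibitem{DGT} K. Dareiotis, B. Gess, P. Tsatsoulis, \emph{Ergodicity for stochastic porous media equations with multiplicative noise}, SIAM J. Math. Anal. 52 (2020); arXiv:1907.04605.

\bibitem{DHV} A. Debussche, M. Hofmanov\'a, J. Vovelle, \emph{Degenerate parabolic stochastic partial differential equations: quasilinear case}, Ann. Probab. 44 (2016); arXiv:1309.5817.

\bibitem{DV} A. Debussche, J. Vovelle, \emph{Scalar conservation laws with stochastic forcing}, J. Funct. Anal. 259 (2010).

\bibitem{FN} J. Feng, D. Nualart, \emph{Stochastic scalar conservation laws}, J. Funct. Anal. 255 (2008).

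\bibitem{Frid} H. Frid, Y. Li, D. Marroquin, J. F. C. Nariyoshi, Z. Zeng, \emph{A boundary value problem for a class of anisotropic stochastic degenerate parabolic-hyperbolic equations}, arXiv:2201.09713.

\bibitem{GH} B. Gess, M. Hofmanov\'a, \emph{Well-posedness and regularity for quasilinear degenerate parabolic-hyperbolic SPDE}, Ann. Probab. 46 (2018); arXiv:1611.03600.

\bibitem{KN} K. Kobayasi, D. Noboriguchi, \emph{A time-splitting approach to quasilinear degenerate parabolic stochastic partial differential equations}, Differential Integral Equations 29 (2016); arXiv:1606.01596.

\bibitem{Kry} N. V. Krylov, \emph{A relatively short proof of It\^o's formula for SPDEs and its applications}, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013); arXiv:1208.3709.

\bibitem{LR} W. Liu, M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Universitext, Springer, 2015.

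\bibitem{MPT} C. Mascia, A. Porretta, A. Terracina, \emph{Nonhomogeneous Dirichlet problems for degenerate parabolic-hyperbolic equations}, Arch. Ration. Mech. Anal. 163 (2002).

\bibitem{Per} B. Perthame, \emph{Uniqueness and error estimates in first order quasilinear conservation laws via the kinetic entropy defect measure}, J. Math. Pures Appl. 77 (1998).

\bibitem{RWX} M. R\"ockner, W. Wu, Y. Xie, \emph{Stochastic porous media equation on general measure spaces with increasing Lipschitz nonlinearities}, Stochastic Process. Appl. 128 (2018); arXiv:1606.03001.

\bibitem{Xie} M. Xie, \emph{Well-posedness and invariant measure for quasilinear parabolic SPDE on a bounded domain}, arXiv:2309.15993.

\end{thebibliography}

\end{document}
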